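\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Hyp}{\mathfrak{H}^3}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\up}[1]{{}^{#1}}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{theorem*}{Theorem}

\title[Point symmetries and the first Betti number]{Point symmetries and the first Betti number of arithmetic hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
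We give a short proof of a theorem of Kionke and Schwermer: a cocompact arithmetic group
$\Gamma\subset\SL_2(\bbC)$ whose quaternion algebra descends to a totally real subfield of index two
contains a tower of congruence subgroups $\Gamma_i$ with
\[ b_1(\Gamma_i)\gg[\Gamma:\Gamma_i]^{1/2}. \]
We choose the descent so that the Galois automorphism is a point symmetry of hyperbolic space.
Its Lefschetz number is then the number of its fixed points, and enough of these are found in a
single fibre of the covering. In a supplement we raise the exponent to $2/3$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Betti numbers in towers of coverings}
Let $\Gamma$ be a discrete cocompact subgroup of $\SL_2(\bbC)$. By a \emph{tower} in $\Gamma$ we mean
a sequence $\Gamma_1\supset\Gamma_2\supset\dots$ of torsion-free subgroups of finite index which are
normal in $\Gamma_1$ and have trivial intersection. The quotients $\Hyp/\Gamma_i$ of hyperbolic
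$3$-space are closed manifolds, and one would like to know how fast their first Betti numbers
$b_1(\Gamma_i)$ can grow. L\"uck's approximation theorem \cite{Lueck} shows that
$b_1(\Gamma_i)/[\Gamma:\Gamma_i]$ tends to zero. For $p$-adic congruence towers in arithmetic groups,
Calegari and Emerton \cite{CE} saved a power of the index.

In the other direction, Friedl \cite{Friedl} showed that any sublinear function of the index is
exceeded in some tower. He starts from the fact that a subgroup of finite index maps onto a
non-abelian free group, which follows in general from the work of Agol \cite{Agol} (see Lubotzky
\cite{Lubotzky} for manifolds with a totally geodesic surface). This construction does not provide
congruence subgroups. For these, non-zero cohomology classes have been obtained in many cases from
geodesic cycles or automorphic forms, e.g.\ in \cite{Millson} and \cite{LS}. Kionke and Schwermer
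\cite{KS} proved, for the class of groups described below, that $b_1$ grows at least like the square
root of the index in a suitable congruence tower. The purpose of this article is to give a simple
proof of their theorem.

\subsection{The arithmetic groups in question}\label{secSetting}
Throughout, $F$ is a totally real number field of degree $d$, and $E/F$ is a quadratic extension
such that $E$ has a single complex place. We consider a quaternion division algebra $D$ over $E$
subject to two conditions:
\begin{itemize}
 \item[(i)] every real place of $E$ ramifies in $D$,
 \item[(ii)] $D\cong D_0\otimes_F E$ for a quaternion algebra $D_0$ over $F$.
\end{itemize}
By theorems of Albert and Riehm \cite[(2.22), (3.1)]{KMRT}, condition (ii) is equivalent to the
splitting of the norm $\mathrm{N}_{E/F}(D)$, which is called case (I) in \cite{KS}. A subgroup of the
norm one group $\SL_1(D)$ is \emph{arithmetic} if it is commensurable with $\SL_1(\Lambda)$ for one,
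and hence for every, order $\Lambda$ in $D$. A \emph{congruence subgroup} of an arithmetic group
$\Gamma$ is a subgroup which contains $\Gamma\cap(1+m\Lambda)$ for some integer $m\geq1$.

\subsection{The main result}
We prove the following statement.

\begin{theorem*}[Kionke--Schwermer]
With $D$ as in \ref{secSetting}, every arithmetic subgroup $\Gamma$ of $\SL_1(D)$ contains a tower of
congruence subgroups $\{\Gamma_i\}_{i\geq1}$ such that, for some $\kappa>0$ and all $i$,
\begin{equation*}
  b_1(\Gamma_i)\geq\kappa\,[\Gamma:\Gamma_i]^{1/2}.
\end{equation*}
\end{theorem*}

As in \cite{KS}, the cohomology is detected by the Lefschetz number of the non-trivial automorphism
$\sigma$ of $E/F$. In \cite{KS} this number is evaluated by Rohlfs' method \cite{Rohlfs1990}: the
fixed point set is decomposed by means of non-abelian Galois cohomology, and the Euler
characteristics of the pieces are computed from Harder's Gauss--Bonnet theorem and a Tamagawa number.
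The work closest to ours is a later paper of Kionke \cite[Thm.~4]{Kionke}, who showed that such lower
bounds do not require the value of the Lefschetz number. He works with uniform pro-$p$ groups and,
for rational cohomology, still relies on Rohlfs' method and on Euler characteristics of arithmetic
groups.

Our proof needs none of these tools. The action of $\sigma$ on $D$ depends on the choice of $D_0$, and
we exploit this freedom. After rescaling two generators of $D$, the automorphism $\sigma$ becomes
$g\mapsto(g^*)^{-1}$, which acts on $\Hyp$ as the symmetry in a point. A calculation with $2\times2$
matrices shows that every fixed point on a quotient manifold is then isolated and has index $+1$.
Hence \emph{any} supply of fixed points bounds the Betti numbers from below, and the fixed point set
need not be determined. We only look at the fibre over the centre of symmetry. At level $p^i$ it is
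parametrized by $(p\cO_E/p^i\cO_E)^3$, and the points with coordinates in $\cO_F$ are fixed. Their
number is the square root of the size of the fibre.

Several ideas are taken from earlier work. Lefschetz numbers of Cartan involutions were studied by
Rohlfs \cite{Rohlfs1981} and, for Hermitian forms, by Lai \cite{Lai}; see also Rohlfs and Speh
\cite{RS}. The use of invariant elements of the covering group to produce many fixed components
appears in \cite{Kionke}, in the form of an exact sequence in non-abelian cohomology. The case of a
finite fixed group is singled out there, for mod-$\ell$ cohomology, in Theorem~1. The final passage to
an arbitrary arithmetic group is the one in \cite{KS}. We do not recover the formula for the
Lefschetz number at general level given in \cite{KS}; the theorem does not need it.

\subsection{Outline}
In Section \ref{sectQuat} we choose the action of $\sigma$ and define the congruence subgroups.
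Section \ref{sectFixed} relates fixed points to the first Betti number, and Section \ref{sectCount}
counts the fixed cosets. The theorem follows in Section \ref{sectApplication}. Section
\ref{sectSplit} is a supplement which plays no role in this proof. There we add some character theory
of finite groups and obtain the exponent $2/3$, which was proved in \cite{KS} for the
non-cocompact Bianchi groups.

\specialsection*{Notation and standard facts}

We write $\cO_K$ for the ring of integers of a number field $K$, and $g^*$ for the conjugate transpose
of a complex matrix $g$. If $\sigma$ acts on a set $X$, then $\up{\sigma}x$ is the image of $x$ and
$X^\sigma$ is the set of fixed points. Besides Poincar\'e duality and the transfer, the proof of the
theorem uses the following textbook results. Here $\Lambda$ is any order in $D$.

\subsection*{} (1) The complex place of $E$ embeds $\SL_1(\Lambda)$ as a discrete cocompact subgroup in
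$\SL_2(\bbC)$; see \cite[IV, Thm.~1.1]{Vigneras}.

\subsection*{} (2) \emph{Strong approximation} \cite[III, Thm.~4.3]{Vigneras}. Since $D$ splits at an
archimedean place, $\SL_1(D)$ is dense in its group of finite adelic points. In particular,
$\SL_1(\Lambda)$ is dense in $\SL_1(\Lambda\otimes_\bbZ\bbZ_p)$ for every prime number $p$.

\subsection*{} (3) \emph{Minkowski's lemma.} For an odd prime $p$ the kernel of
$\GL_n(\bbZ)\to\GL_n(\bbZ/p\bbZ)$ is torsion-free.

\subsection*{} (4) \emph{The Lefschetz formula} \cite[Ch.~3, \S4]{GH}. Let $f$ be a smooth self-map of a
closed oriented manifold $M$ such that $\det(\id-df_x)\neq0$ at every fixed point $x$. Then there are
finitely many fixed points, and
\begin{equation*}
 \calL(f):=\sum_q(-1)^q\tr\bigl(f^*\,|\,H^q(M,\bbC)\bigr)
   =\sum_{f(x)=x}\operatorname{sign}\det(\id-df_x).
\end{equation*}

\section{The quaternion algebra and its congruence subgroups}\label{sectQuat}

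\subsection{Choice of generators}
We regard $E$ as a subfield of $\bbC$ by means of its complex place. Then $F\subset\bbR$ and
$E=F(\theta)$, where $\theta^2\in F$ is negative. Thus $\sigma$ is complex conjugation on $E$.

By condition (ii) the algebra $D$ has an $E$-basis $1,u,v,uv$ with
\begin{equation*}
  u^2=a,\qquad v^2=b,\qquad uv=-vu,\qquad a,b\in F^\times.
\end{equation*}
If $a>0$ we replace $u$ by $\theta u$, and if $b>0$ we replace $v$ by $\theta v$. After multiplying
$u$ and $v$ by positive integers, we may therefore assume that
\begin{equation*}
  a,b\in\cO_F,\qquad a<0,\qquad b<0.
\end{equation*}
We write the elements of $D$ as $x=x_0+x_1u+x_2v+x_3uv$. The reduced norm is
\begin{equation}\label{eqNorm}
  \nrd(x)=x_0^2-ax_1^2-bx_2^2+abx_3^2.
\end{equation}

\subsection{The Galois automorphism}
Let $\sigma$ act on $D$ through the four coordinates. This is a ring automorphism because $a,b\in F$.
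We identify $D\otimes_E\bbC$ with $M_2(\bbC)$ by setting
\begin{equation*}
  u=\sqrt{a}\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
  v=\sqrt{-b}\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation*}
As $a$ and $b$ are negative, the matrices $u$, $v$ and $uv$ are skew-Hermitian. So
$x^*=\bar x_0-\bar x_1u-\bar x_2v-\bar x_3uv$ is the quaternion conjugate of $\up{\sigma}x$, and hence
\begin{equation}\label{eqCartan}
  \up{\sigma}g=(g^*)^{-1}\qquad\text{for all } g\in\SL_1(D).
\end{equation}
We use \eqref{eqCartan} to extend $\sigma$ to $\SL_2(\bbC)$.

\subsection{Congruence subgroups}
From now on $\Lambda$ is the order $\cO_E+\cO_Eu+\cO_Ev+\cO_Euv$. Fix any odd prime $p$, for instance
$p=3$, and put
\begin{equation*}
  \Delta_i:=\{\,x\in\SL_1(\Lambda)\mid x\equiv1\bmod p^i\Lambda\,\}\qquad(i\geq1).
\end{equation*}
These are $\sigma$-stable normal subgroups of finite index in $\SL_1(\Lambda)$ with trivial
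intersection. They are discrete and cocompact in $\SL_2(\bbC)$. They act faithfully on the lattice
$\Lambda$ by left multiplication, and trivially on $\Lambda/p\Lambda$, so they are torsion-free by
Minkowski's lemma.

\section{Fixed points of the Galois automorphism}\label{sectFixed}

\subsection{}
We realize $\Hyp$ as the space of positive definite Hermitian $2\times2$ matrices of determinant one,
with the right action $P\cdot g=g^*Pg$ of $\SL_2(\bbC)$. The involution $\up{\sigma}P=P^{-1}$ of $\Hyp$
fixes the identity matrix $I$ and satisfies
\begin{equation}\label{eqEquivariant}
  \up{\sigma}(P\cdot g)=\up{\sigma}P\cdot\up{\sigma}g.
\end{equation}
Let $\Delta\subset\SL_2(\bbC)$ be a $\sigma$-stable, torsion-free, discrete and cocompact subgroup. It
acts freely on $\Hyp$, and $\sigma$ induces an involution of the closed oriented manifold
$M=\Hyp/\Delta$.

\begin{lemma}\label{lemDifferential}
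At each of its fixed points in $M$ the map $\sigma$ has differential $-\id$.
\end{lemma}
\begin{proof}
Let $P\in\Hyp$ represent a fixed point, say $\up{\sigma}P\cdot\gamma=P$ with $\gamma\in\Delta$. Then
\begin{equation*}
  t(Q):=\up{\sigma}Q\cdot\gamma=\gamma^*Q^{-1}\gamma
\end{equation*}
is a lift of $\sigma\colon M\to M$ which fixes $P$. By \eqref{eqEquivariant} we have
$P=t(t(P))=P\cdot(\up{\sigma}\gamma\,\gamma)$. Since $\Delta$ acts freely,
$\up{\sigma}\gamma\,\gamma=1$, that is, $\gamma^*=\gamma$. The equation $t(P)=P$ now reads
$(P^{-1}\gamma)^2=1$. The only elements of $\SL_2(\bbC)$ with square $1$ are $\pm1$, so $\gamma=\pm P$.
Thus $t(Q)=PQ^{-1}P$, and the differential of $t$ at $P$ is $X\mapsto-P(P^{-1}XP^{-1})P=-X$.
\end{proof}

\begin{corollary}\label{corLefschetz}
The set $M^\sigma$ is finite and $|M^\sigma|\leq 2+2b_1(\Delta)$.
\end{corollary}
\begin{proof}
By Lemma \ref{lemDifferential} every fixed point contributes $+1$ to the Lefschetz formula, so
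$|M^\sigma|=\calL(\sigma)$. The eigenvalues of $\sigma$ on the cohomology are $\pm1$. Hence
$\calL(\sigma)$ is at most the sum of the Betti numbers of $M$, which is $2+2b_1(\Delta)$ by Poincar\'e
duality.
\end{proof}

\section{Counting cosets}\label{sectCount}

\subsection{}
Two elements of $\Delta_1$ lie in the same coset of $\Delta_i$ if and only if their coordinates agree
modulo $p^i$. The norm equation allows us to eliminate the coordinate $x_0$.

\begin{lemma}\label{lemCoordinates}
For every $i\geq1$ the map $x\mapsto(x_1,x_2,x_3)$ induces a $\sigma$-equivariant bijection of sets
\begin{equation*}
  \Delta_1/\Delta_i\longrightarrow(p\cO_E/p^i\cO_E)^3.
\end{equation*}
\end{lemma}
\begin{proof}
The map is well defined and equivariant by construction. If $x,y\in\Delta_1$ have the same image, then
\eqref{eqNorm} gives $(x_0-y_0)(x_0+y_0)\equiv0\bmod p^i$. The second factor is congruent to $2$
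modulo $p$, so it is a unit modulo $p^i$. Therefore $x_0\equiv y_0\bmod p^i$, and the map is injective.

Now let $x_1,x_2,x_3\in p\cO_E$ be given. Since $p$ is odd, the binomial series yields a square root
$x_0\in1+p(\cO_E\otimes\bbZ_p)$ of $1+ax_1^2+bx_2^2-abx_3^2$. The quaternion with these four
coordinates lies in $\SL_1(\Lambda\otimes\bbZ_p)$. By strong approximation it is congruent modulo
$p^i$ to an element of $\SL_1(\Lambda)$. This element lies in $\Delta_1$ and has the required image.
\end{proof}

\begin{corollary}\label{corCount}
We have $[\Delta_1:\Delta_i]=p^{6d(i-1)}$ and $|(\Delta_1/\Delta_i)^\sigma|\geq p^{3d(i-1)}$.
\end{corollary}
\begin{proof}
The group $p\cO_E/p^i\cO_E$ has order $p^{2d(i-1)}$. Since $F\cap p^i\cO_E=p^i\cO_F$, it contains
$p\cO_F/p^i\cO_F$, which has order $p^{d(i-1)}$ and is fixed pointwise by $\sigma$.
\end{proof}

\section{Application to the first Betti number}\label{sectApplication}

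\subsection{Principal congruence subgroups}
We write $M_i=\Hyp/\Delta_i$.

\begin{theorem}\label{thmPrincipal}
For every $i\geq1$ we have $b_1(\Delta_i)\geq\frac12[\Delta_1:\Delta_i]^{1/2}-1$.
\end{theorem}
\begin{proof}
The map $g\mapsto I\cdot g$ induces a map $\Delta_1/\Delta_i\to M_i$. It is injective because
$\Delta_1$ acts freely on $\Hyp$, and it commutes with $\sigma$ by \eqref{eqEquivariant}. Corollaries
\ref{corCount} and \ref{corLefschetz} therefore give
\begin{equation*}
  [\Delta_1:\Delta_i]^{1/2}\leq|(\Delta_1/\Delta_i)^\sigma|\leq|M_i^\sigma|\leq2+2b_1(\Delta_i).
  \qedhere
\end{equation*}
\end{proof}

\subsection{Arbitrary arithmetic groups}\label{secArbitrary}
It remains to intersect with the given group.

\begin{maintheorem}
Let $E/F$ and $D$ be as in \ref{secSetting}, and let $\Gamma\subset\SL_1(D)$ be an arithmetic group.
Then $\Gamma$ contains torsion-free congruence subgroups $\Gamma_1\supset\Gamma_2\supset\dots$ of finite
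index, normal in $\Gamma_1$ and with trivial intersection, such that for some $\kappa>0$ and all $i\geq1$
\begin{equation*}
  b_1(\Gamma_i)\geq\kappa\,[\Gamma:\Gamma_i]^{1/2}.
\end{equation*}
\end{maintheorem}
\begin{proof}
Put $\Gamma_i:=\Gamma\cap\Delta_{i+1}$. As $\Gamma$ is commensurable with $\Delta_1$, these groups form
a tower of congruence subgroups in $\Gamma$. With $\ell:=[\Gamma:\Gamma\cap\Delta_1]$ we have
$[\Gamma:\Gamma_i]\leq\ell\,[\Delta_1:\Delta_{i+1}]$. The group $\Gamma_i$ has finite index in
$\Delta_{i+1}$, so $b_1(\Gamma_i)\geq b_1(\Delta_{i+1})$ by the transfer. Finally,
$[\Delta_1:\Delta_{i+1}]^{1/2}=p^{3di}>4$, and Theorem \ref{thmPrincipal} yields
\begin{equation*}
  b_1(\Gamma_i)\geq\frac14[\Delta_1:\Delta_{i+1}]^{1/2}\geq\frac{1}{4\sqrt{\ell}}\,[\Gamma:\Gamma_i]^{1/2}.
  \qedhere
\end{equation*}
\end{proof}

\section{The case of split primes}\label{sectSplit}

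\subsection{}
The proof of the Main Theorem is complete. In this supplement we show that Lemma
\ref{lemDifferential} gives a better exponent if all lifts of $\sigma$ to $M_i$ are used at once.

Assume that the odd prime $p$ splits completely in $E$ and is prime to $ab$; infinitely many primes
have this property. The order $\Lambda_0=\Lambda^\sigma$ has discriminant prime to $p$, so
$\Lambda_0\otimes\bbZ_p\cong M_2(\bbZ_p)^d$. The ring $\Lambda\otimes\bbZ_p$ is a product of two copies
of $\Lambda_0\otimes\bbZ_p$ which are interchanged by $\sigma$. By strong approximation,
\begin{equation*}
  \Delta_1/\Delta_i\cong U\times U,\quad\text{where}\quad U=S^d,\quad
  S=\ker\bigl(\SL_2(\bbZ/p^i\bbZ)\to\SL_2(\bbZ/p\bbZ)\bigr),
\end{equation*}
and $\sigma$ interchanges the two factors. Let $k$ be the number of conjugacy classes of $U$.

\begin{lemma}\label{lemClasses}
We have $k\leq(2p^4)^d\,|U|^{1/3}$.
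\end{lemma}
\begin{proof}
The number of conjugacy classes of $S$ is the number of commuting pairs divided by $|S|=p^{3(i-1)}$.
As in Lemma \ref{lemCoordinates}, an element of $S$ is determined by its trace-free part
$X=\bigl(\begin{smallmatrix}x_1&x_2\\x_3&-x_1\end{smallmatrix}\bigr)$. Two such matrices $X$ and $Y$
commute exactly when $x_ry_s=x_sy_r$ for all $r,s$. For $0\leq j\leq i$ there are at most $p^{3(i-j)}$
matrices $X$ whose entries generate the ideal $(p^j)$. For such an $X$, some $x_r$ is $p^j$ times a
unit. Then $y_r$ determines the other two coordinates of $Y$ modulo $p^{i-j}$, which leaves at most
$p^{i+2j}$ choices for $Y$. So there are at most $\sum_jp^{4i-j}\leq2p^{4i}$ commuting pairs, and $S$
has at most $2p^{i+3}=2p^4|S|^{1/3}$ conjugacy classes.
\end{proof}

\begin{theorem}\label{thmTwoThirds}
For $p$ as above there is a constant $c>0$ such that
$b_1(\Delta_i)\geq c\,[\Delta_1:\Delta_i]^{2/3}-1$ for all $i\geq 1$. Consequently, the Main Theorem
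holds with the exponent $2/3$ in place of $1/2$.
\end{theorem}
\begin{proof}
The group $(U\times U)\rtimes\langle\sigma\rangle$ acts on $M_i$. Each element $(g,h)\sigma$ covers the
involution $\sigma$ of $M_1$. By Lemma \ref{lemDifferential} for $M_1$, its Lefschetz number is the
number of its fixed points. Moreover, $(g,h)\sigma$ is conjugate to $(gh,1)\sigma$ by means of $(1,h)$.
Put $N=|M_1^\sigma|$. Each of the $N|U|^2$ points of $M_i$ above $M_1^\sigma$ is fixed by exactly one
element $(g,h)\sigma$, and the other points are fixed by none. Thus the function
$\varphi(h):=\calL((h,1)\sigma)$ on $U$ satisfies
\begin{equation}\label{eqPhi}
  \varphi\geq0,\qquad\sum_{h\in U}\varphi(h)=N|U|,\qquad\varphi(1)=|M_i^\sigma|\geq|U|,
\end{equation}
where the last inequality was seen in the proof of Theorem \ref{thmPrincipal}.

Let $V_\chi$ be the irreducible representation of $U$ with character $\chi$, and let $n_\chi$ be its
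dimension. Under $U\times U$ we have a decomposition
\begin{equation*}
  H^q(M_i,\bbC)=\bigoplus_{\chi,\psi}V_\chi\otimes V_\psi\otimes W^q_{\chi,\psi}
\end{equation*}
with multiplicity spaces $W^q_{\chi,\psi}$. The involution $\sigma$ interchanges the summands
$(\chi,\psi)$ and $(\psi,\chi)$. By Schur's lemma it acts on the summand $(\chi,\chi)$ as
$\tau\otimes\varepsilon^q_\chi$, where $\tau$ is the flip of $V_\chi\otimes V_\chi$ and
$(\varepsilon^q_\chi)^2=\id$. The trace of $(h,1)\tau$ on $V_\chi\otimes V_\chi$ is $\chi(h)$. With
$m_\chi:=\sum_q(-1)^q\tr\varepsilon^q_\chi$ we obtain
\begin{equation*}
  \varphi=\sum_\chi m_\chi\,\chi\qquad\text{and}\qquad\sum_\chi|m_\chi|\,n_\chi^2\leq2+2b_1(\Delta_i).
\end{equation*}
The orthogonality relations and \eqref{eqPhi} give
$|m_\chi|\leq|U|^{-1}\sum_h\varphi(h)|\chi(h)|\leq Nn_\chi$. There are $k$ irreducible characters, so
H\"older's inequality yields
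\begin{equation*}
  |U|^{3/2}\leq\varphi(1)^{3/2}\leq k^{1/2}\sum_\chi\bigl(|m_\chi|\,n_\chi\bigr)^{3/2}
  \leq(Nk)^{1/2}\sum_\chi|m_\chi|\,n_\chi^2.
\end{equation*}
By Lemma \ref{lemClasses} it follows that
\begin{equation*}
  2+2b_1(\Delta_i)\geq N^{-1/2}(2p^4)^{-d/2}\,|U|^{4/3}.
\end{equation*}
Since $N$ does not depend on $i$ and $|U|^2=[\Delta_1:\Delta_i]$, this is the first assertion. For the
second, omit the finitely many $i$ with $c\,[\Delta_1:\Delta_i]^{2/3}<2$ and intersect the remaining
groups $\Delta_i$ with $\Gamma$ as in \ref{secArbitrary}.
\end{proof}

\end{document}
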